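\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
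\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{\bf Symmetrized determinants, the centralizer $U(\g)^{\kk}$\\ and the missing label problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
Explicit labelling operators are attached to the symmetric pairs $\so_N\subset\gl_N$,
$\spp_N\subset\gl_N$, $\so_p\oplus\so_q\subset\so_{p+q}$ and $\spp_p\oplus\spp_q\subset\spp_{p+q}$.
They are the coefficients of a symmetrized determinant or permanent. Using classical invariant
theory, they are identified with the Gaudin Hamiltonians of a Howe dual centralizer. It follows
that they commute, and that finitely many of them have simple joint spectrum on every multiplicity
space. Since Levi and diagonal subalgebras were already treated, this solves the missing label
problem for all symmetric pairs of classical Lie algebras. In particular, the two operators
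introduced by Moshinsky and Nagel in 1963 separate all the states of Wigner's supermultiplet model.
\\[.5em]
\noindent{\bf Keywords:} missing label problem, centralizer, symmetric pair, Racah algebra,
Howe duality, Gaudin algebra, classical invariant theory.
\end{abstract}
\hrule

\section{Introduction}

This paper is about the labelling of the states of an irreducible representation of a classical
Lie algebra $\g$ in a basis adapted to a symmetric subalgebra $\kk$. Its main result is the
following.
\begin{center}
\textit{The operators $C_{ab}$ defined in \eqref{eq:C} commute,\\ and their eigenvalues resolve
every multiplicity in every irreducible representation.}
\end{center}
All algebras are complex, and all modules are finite-dimensional. The centralizer $U(\g)^{\kk}$
acts on the multiplicity spaces $\Hom_{\kk}(W,V)$, where $V$ and $W$ are irreducible modules over
$\g$ and $\kk$. A \emph{complete labelling} is a finitely generated commutative subalgebra of
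$U(\g)^{\kk}$ with \emph{simple spectrum} on each of these spaces, meaning that it is diagonalizable
with one-dimensional joint eigenspaces. The missing label problem asks for one.

The model is the diagonal centralizer $Z_n(\sll_2)$, which Cramp\'e, Gaboriaud, Poulain d'Andecy and
Vinet identified with the special Racah algebra \cite{CGPV}. There the intermediate Casimir elements
of a coupling scheme form a complete labelling, because every coupling step is multiplicity-free.
For most other centralizers, including the diagonal ones of higher rank mentioned at the end of
\cite{CGPV}, Casimir elements are not enough. Two questions then arise. Can one write down
commuting operators in the expected number? Do their eigenvalues really distinguish the states?
A positive answer to the first question does not settle the second, since algebraically independent
operators may have coinciding eigenvalues in particular representations.

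Theorem \ref{thm:main} gives complete labellings for the four families in the abstract. For
$\so_N\subset\gl_N$, for instance, the labels are the symmetrized coefficients of
$\det(1+uX+vX^{t})$, where $X$ is the matrix of generators of $\gl_N$.

\subsection{On the missing label problem}

The problem comes from atomic and nuclear spectroscopy. When $\kk$ contains no non-zero ideal of
$\g$, the expected number of labels is \cite{Racah,PS}
\begin{equation}\label{eq:count}
 \mathsf m=\tfrac12\left(\dim\g-\rk\g-\dim\kk-\rk\kk\right).
\end{equation}
The best known examples are Elliott's pair $\so_3\subset\sll_3$, with $\mathsf m=1$
\cite{BM,JMPW}, and Wigner's pair $\sll_2\oplus\sll_2\subset\sll_4$, with $\mathsf m=2$. For the
latter, commuting operators were found by Moshinsky and Nagel \cite{MN} and by Quesne \cite{Quesne}.
The centralizer $Z_2(\sll_3)$ is studied from this viewpoint in \cite{CPV}.

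For the first question, several general constructions are available. Poisson-commutative families
were built by Manakov \cite{Manakov} and, for arbitrary symmetric pairs, by Panyushev and Yakimova
\cite{PY}. Commuting operators come from twisted Yangians \cite{NO} and from cyclotomic Gaudin models
\cite{VY1}.

The second question has been answered for two classes of pairs. For diagonal embeddings, this was
done by Mukhin, Tarasov and Varchenko in type $A$ \cite{MTV1} and by Rybnikov in general \cite{Ryb}.
For Levi subalgebras, it was done by Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}. Both
general results build on \cite{FFRy}. The classical symmetric pairs outside these two classes are
those treated here. As far as we know, simplicity of the spectrum was open for all four families,
and already for Wigner's pair.

Our proof rests on the theorems of \cite{Ryb,HKRW} and on Howe duality \cite{Howe}. The Racah algebra
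was placed in the latter framework in \cite{GVVZ}. The idea that Howe duality exchanges integrable
models goes back to \cite{AHH} in classical mechanics. It was carried out for quantum Gaudin models of
type $A$ in \cite{MTV2}, and for a classical cyclotomic model in \cite{VY2}. The new step is
Proposition \ref{prop:dual}, a quantum duality for the orthogonal and symplectic algebras. It needs
no explicit Capelli identity, because both families of operators are singled out by the same
condition on Young diagrams.

\subsection{Outline}

Section \ref{sec:small} describes the two smallest cases. The labelling operators are defined in any
rank in Section \ref{sec:ops}, where their symbols are characterized by invariant theory. Section
\ref{sec:gaudin} introduces the dual centralizers and recalls what is needed about their Gaudin
subalgebras. The two families are identified in Section \ref{sec:dual}. Section \ref{sec:main}
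contains the main theorem and its consequences, and some open questions are collected in the conclusion.

\section{The Elliott and Wigner pairs}\label{sec:small}

We begin with $\so_N\subset\gl_N$ for $N=3,4$, in order to compare our operators with the
traditional ones. Let $X$ be the matrix of generators of $\gl_N$ and put
$X^{\pm}=\frac12(X\pm X^t)$. In the symmetric algebra $S(\gl_N)$, write
\[
 \det(1+uX^-+vX^+)=\sum_{a,b}u^av^b\,c_{ab},
\]
and let $C_{ab}\in U(\gl_N)$ be the symmetrization of $c_{ab}$. It vanishes for odd $a$. Setting
$v=0$ gives Casimir elements of $\so_N$, and setting $u=v$ gives Casimir elements of $\gl_N$.
Modulo these, only $C_{21}$ remains for $N=3$. It corresponds to the cubic operator of \cite{BM}.
For $N=4$, there remain $C_{21}$ and $C_{22}$.

Let $N=4$. With Pauli matrices $\sigma_i,\tau_\alpha$ acting on the two factors of
$\mathbb C^2\otimes\mathbb C^2$, and with summation over repeated indices, write
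\[
 X^-=\sS_i\sigma_i+\sT_\alpha\tau_\alpha,\qquad X^+=c+\sY_{i\alpha}\sigma_i\tau_\alpha .
\]
The Moshinsky--Nagel operators are
\[
 \Omega=\sS_i\sY_{i\alpha}\sT_\alpha,\qquad
 \Phi=\sS_i\sS_j\sY_{i\alpha}\sY_{j\alpha}+\sY_{i\alpha}\sY_{i\beta}\sT_\alpha\sT_\beta
 -\varepsilon_{ijk}\varepsilon_{\alpha\beta\gamma}\sS_i\sY_{j\alpha}\sY_{k\beta}\sT_\gamma .
\]

\begin{prop}\label{prop:MN}
Let $\mathcal Z$ be the algebra generated by the centres of $U(\gl_4)$ and $U(\so_4)$. The pairs
$(C_{21},C_{22})$ and $(\Omega,\Phi)$ generate the same algebra over $\mathcal Z$.
\end{prop}
\proof
Work first in $S(\gl_4)$, with $x=X^-$ and $y=X^+-c$. The multiplication table of the Pauli matrices gives
\[
 \tr(x^2y)=8\,\Omega,\qquad 4\tr(x^2y^2)+2\tr(xyxy)=16\,\Phi+8(\sS^2+\sT^2)\sY^2 .
\]
By Newton's identities, $c_{21}\equiv8\Omega$ and $c_{22}\in-4\Phi+\mathbb C\,c\,\Omega$ modulo
polynomials in $c,\sS^2,\sT^2,\sY^2$. Changing the order of the factors adds $\so_4$-invariants of
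degree at most $3$. These are polynomials in $c,\sS^2,\sT^2,\sY^2,\Omega$ and $\det\sY$. The quadratic
and cubic Casimir elements of $\gl_4$ eliminate $\sY^2$ and $\det\sY$, so all such corrections lie in
$\mathcal Z+\mathbb C\Omega$.
\endproof

\section{The labelling operators in any rank}\label{sec:ops}

Let $E=\mathbb C^N$, $N\geq3$, carry a non-degenerate bilinear form, which is symmetric ($\kappa=1$)
or skew-symmetric ($\kappa=-1$). Let $G(E)$ be its full isometry group and $\g(E)$ the Lie algebra
of $G(E)$. Adjoints are denoted by a star. We consider two types of pairs, with $\kk$ the Lie
algebra of $K$.
\begin{itemize}
\item[] \textbf{Type I:} $\g=\gl(E)$ and $K=G(E)$.
\item[] \textbf{Type II:} $\g=\g(E)$ and $K=G(E_1)\times G(E_2)$, where $E=E_1\oplus E_2$ is an
orthogonal decomposition into subspaces of dimensions $p,q\geq1$, with projections $\pi_1,\pi_2$.
\end{itemize}

\subsection{Definition}

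Let $X=\sum x_\alpha\otimes x^\alpha\in\End(E)\otimes U(\g)$, where $(x_\alpha)$ and $(x^\alpha)$ are
dual bases of $\g$ for the trace form. Put $X^\pm=\frac12(X\pm X^*)$, the adjoint acting on the
first factor, and
\[
 X(u,v)=uX^-+vX^+\quad\text{(type I)},\qquad X(u,v)=(u\pi_1+v\pi_2)X\quad\text{(type II)}.
\]
Let $\Pi_r\in\End(E^{\otimes r})$ be the antisymmetrizer if $\kappa=1$, and the symmetrizer if $\kappa=-1$.

\begin{defi}
The labelling operators $C_{ab}\in U(\g)^K$ are defined by $C_{00}=1$ and
\begin{equation}\label{eq:C}
 \sum_{a+b=r}u^av^b\,C_{ab}=\tr\,\Pi_r\,X(u,v)_1\cdots X(u,v)_r ,
\end{equation}
where the subscripts refer to the factors of $E^{\otimes r}$. We denote by $\cP_r$ the span of the
$C_{ab}$ with $a+b\leq r$, and by $\cA$ the algebra generated by all the $C_{ab}$.
\end{defi}

The right side of \eqref{eq:C} is a sum of symmetrized principal minors if $\kappa=1$, and of
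symmetrized permanents if $\kappa=-1$. Thus $C_{ab}$ is the symmetrization of the element
$c_{ab}\in S(\g)$ given by
\begin{equation}\label{eq:c}
 \sum_{a,b}u^av^b\,c_{ab}=\det\bigl(1+\kappa X(u,v)\bigr)^{\kappa}.
\end{equation}
In type I, formula \eqref{eq:c} shows that each $\cP_r$ is stable under the automorphisms
$X\mapsto X+c$, $c\in\mathbb C$.

Taking adjoints in \eqref{eq:c}, and bounding the size of the minors when $\kappa=1$, we see that
$c_{ab}=0$ unless $(a,b)$ belongs to the following set $I$.
\begin{center}
\begin{tabular}{c|c|c}
 & $\kappa=1$ & $\kappa=-1$\\ \hline
type I & $a$ even, $a+b\leq N$ & $a$ even\\
type II & $a+b$ even, $a\leq p$, $b\leq q$ & $a+b$ even
\end{tabular}
\end{center}

\subsection{A characterization by invariant theory}

We write $E_\lambda$ for the Schur module of $GL(E)$ attached to a partition $\lambda$. Call $\lambda$
\emph{thin} if it has at most two columns when $\kappa=1$, and at most two rows when $\kappa=-1$. The
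\emph{thin part} of a polynomial $GL(E)$-module is the sum of its isotypic components of thin type.

A tensor in $E^{\otimes n}$ is thin exactly when it is killed by symmetrization ($\kappa=1$) or
antisymmetrization ($\kappa=-1$) over any three factors. This has two consequences.
\begin{itemize}
\item[(T1)] Thinness is preserved by permuting the factors, and by contracting some of them with an
arbitrary multilinear form.
\item[(T2)] A tensor that is antisymmetric ($\kappa=1$) or symmetric ($\kappa=-1$) within each of two
complementary groups of factors is thin.
\end{itemize}
The form identifies $\g$ with $E\otimes E$, $\Lambda^2E$ or $S^2E$, which makes $S(\g)$ a polynomial
$GL(E)$-module. By (T1) and (T2), $C_{ab}$ is obtained by contracting $X_{i_1j_1}\cdots X_{i_rj_r}$
with a thin tensor in $E^{\otimes2r}$, where $r=a+b$. In particular $c_{ab}$ is thin.

\begin{prop}\label{prop:inv}
The $c_{ab}$ with $(a,b)\in I$ form a basis of the $K$-invariants in the thin part of $S(\g)$.
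\end{prop}
\proof
We first check that they are non-zero. Let $\kappa=1$. In type I, take $X^+$ diagonal and $X^-$ block
diagonal with blocks of size at most two. Then \eqref{eq:c} is a product of factors
$(1+vy)(1+vy')+u^2s^2$, times $1+vy''$ if $N$ is odd, and all the required monomials occur. In type
II, $c_{ab}$ is a non-empty sum of squares of Pfaffians. Now let $\kappa=-1$. Specializing $X$ to
suitable matrices of rank two turns \eqref{eq:c} into $((1-v)^2-u^2)^{-1}$ in type I, and into
$(1-(u+v)^2)^{-1}$ in type II. Again all the required monomials occur.

The $c_{ab}$ have distinct bidegrees: in $(X^-,X^+)$ in type I, and in $(E_1,E_2)$ in type II. So
they are linearly independent, and it remains to count the invariants.

A non-zero module $E_\lambda$ has a $G(E)$-invariant exactly when the rows ($\kappa=1$) or the columns
($\kappa=-1$) of $\lambda$ have even lengths, and the invariant is then unique up to scale
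\cite{Howe}. The thin partitions with this property are the rectangles $R_r=(2^r)$ if $\kappa=1$,
and $R_r=(r,r)$ if $\kappa=-1$.

In type I, we have $S^r(\g)=\bigoplus_{\mu\vdash r}E_\mu\otimes E_\mu$. The module $E_{R_r}$ occurs
in $E_\mu\otimes E_\mu$ only if $\mu$ is its own complement in $R_r$, and then once. There are
$\lfloor r/2\rfloor+1$ such $\mu$. Moreover $E_{R_r}\neq0$ unless $\kappa=1$ and $r>N$. This gives
the number of pairs in $I$ with $a+b=r$.

In type II, $S(\g)$ is the multiplicity-free sum of the $E_\lambda$ for which $\lambda$ has even
columns ($\kappa=1$) or even rows ($\kappa=-1$). For thin $\lambda$, the $K$-invariants of $E_\lambda$
come from its components $(E_1)_{R_a}\otimes(E_2)_{R_b}$. By the Littlewood--Richardson rule, such a
component forces $\lambda=R_{a+b}$ and has multiplicity one. The condition on $\lambda$ says that
$a+b$ is even. The component is non-zero unless $\kappa=1$ and $a>p$ or $b>q$. So there is one
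invariant for each $(a,b)\in I$.
\endproof

\section{The dual centralizers and their Gaudin subalgebras}\label{sec:gaudin}

Let $E'$ be a second space, of dimension at least $5$, with a non-degenerate form of sign $\kappa'$.
Put $\h=\g(E')$. We attach to each type a dual pair $(\g',K')$, and write $\kk'$ for the Lie algebra of $K'$.
\begin{itemize}
\item[] \textbf{Type I:} $E'=E'_+\oplus E'_-$ is a sum of two isotropic subspaces of dimension $k$,
and $\chi\in\h$ acts by $\pm1$ on $E'_\pm$. We take $\g'=\h$, and $K'=GL(E'_+)$ is the centralizer of $\chi$.
\item[] \textbf{Type II:} $\g'=\h\oplus\h$, and $K'=G(E')$ acts diagonally.
\end{itemize}
So the dual of a pair of type I is a Levi pair. The dual of a pair of type II is diagonal, with
centralizer $Z_2(\h)$.

\subsection{Known results}

For a simple Lie algebra $\h$, write $x[-r]=xt^{-r}$, and give this element the weight $r$. The
Feigin--Frenkel centre $\mathfrak z$ is a commutative subalgebra of $U(t^{-1}\h[t^{-1}])$. It consists
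of $\h$-invariants and is stable under the derivation $\tau:x[-r]\mapsto r\,x[-r-1]$ \cite{FF}.
Consider the two evaluation homomorphisms
\begin{equation}\label{eq:ev}
 x[-r]\mapsto\sum_{i=1}^n\frac{x^{(i)}}{(z-z_i)^r}\in U(\h)^{\otimes n},\qquad\qquad
 x[-r]\mapsto\frac{x}{z^r}+\delta_{r1}(\chi,x)\in U(\h).
\end{equation}
Under either of them, $\phi\in\mathfrak z$ becomes a rational function $\phi(z)$, and $\tau\phi$
becomes $-\partial_z\phi(z)$. By the \emph{coefficients} of $\phi(z)$ we mean the elements of the span
of its values. The coefficients of all the $\phi(z)$ generate a finitely generated commutative
algebra $\cG$, the Gaudin algebra \cite{FFRe,Ryb0}. It contains the centre of $U(\h)^{\otimes n}$ and
the centre of the diagonal copy of $U(\h)$ in the first case, and the centre of $U(\h)$ in the second.

\begin{thm}[see \cite{Ryb} and \cite{HKRW}]\label{thm:simple}
Below, $L$ and the $L_i$ denote irreducible modules.
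\begin{itemize}
\item[(a)] For the first map in \eqref{eq:ev}, with $z_1,\dots,z_n$ real and distinct, $\cG$ has
simple spectrum on every space $\Hom_\h(L,L_1\otimes\dots\otimes L_n)$.
\item[(b)] For the second map, with $\chi$ in the real span of the coroots and $\mathfrak l$ its
centralizer, $\cG$ has simple spectrum on every space $\Hom_{\mathfrak l}(L,L_1)$.
\end{itemize}
\end{thm}

Part (b) appears in \cite{HKRW} in the following form. For real regular $\chi'$, the limit as
$t\to0$ of the algebras attached to $\chi+t\chi'$ is generated by $\cG$ and a subalgebra of
$U(\mathfrak l)$, and every such real limit has simple spectrum on $L_1$. Since $U(\mathfrak l)$ does
not act on the multiplicity spaces, this gives (b).

We return to $\h=\g(E')$. Let $F$ be its matrix of generators. Let $\Pi'_\ell$ be the symmetrizer on
$E'^{\otimes\ell}$ if $\kappa'=1$, and the antisymmetrizer if $\kappa'=-1$.

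\begin{thm}[see \cite{Molev1,Molev2,Yak}]\label{thm:SS}
Let $m\geq2$ be even, with $m\leq\dim E'$ if $\kappa'=-1$. There are constants $\gamma_{r_1\dots r_\ell}$
such that $\mathfrak z$ contains
\begin{equation}\label{eq:phi}
 \phi_m=\tr\,\Pi'_m\,F[-1]_1\cdots F[-1]_m
 +\sum_{\ell<m}\ \sum_{r_1+\dots+r_\ell=m}\gamma_{r_1\dots r_\ell}\,
 \tr\,\Pi'_\ell\,F[-r_1]_1\cdots F[-r_\ell]_\ell .
\end{equation}
The $\tau^j\phi_m$ with $j\geq0$ and $m\leq\dim E'$ are free generators of $\mathfrak z$, except that
for $\h=\so_{2k}$ one must replace $\phi_{2k}$ by the Pfaffian $\Pf=\Pf F[-1]$.
\end{thm}

The values of the constants will play no role.

\subsection{Removing the Pfaffian}

From now on $\cG\subset U(\g')^{\kk'}$ is defined by the second map in \eqref{eq:ev} in type I, and by
the first map with $(z_1,z_2)=(1,-1)$ in type II. Let $\cG_0\subset\cG$ be generated by the
coefficients of all the $\phi_m(z)$. These are $K'$-invariant. We say that we are in the
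\emph{Pfaffian case} if the type is II and $\h=\so_{2k}$.

\begin{lem}\label{lem:Pf}
Outside the Pfaffian case, $\cG=\cG_0$, and this algebra is generated by the coefficients of the
$\phi_m(z)$ with $m\leq\dim E'$. In the Pfaffian case, two distinct characters of $\cG$ that agree
on $\cG_0$ are exchanged by the automorphism $\sigma$ induced by a reflection of $E'$.
\end{lem}
\proof
Only $\h=\so_{2k}$ needs an argument. Write $\phi_{2k}$ as a polynomial in the free generators of
$\mathfrak z$. A reflection fixes the $\phi_m$ and changes the sign of $\Pf$, which has weight $k$.
As $\phi_{2k}$ has weight $2k$, we obtain $\phi_{2k}=c\Pf^2+R$, where $R$ is a polynomial in the
$\tau^j\phi_m$ with $m<2k$. The leading terms of $\phi_2,\dots,\phi_{2k}$ are the coefficients of
$\det(1-tF[-1])^{-1}$ of degrees $2,\dots,2k$, which are algebraically independent. Hence $c\neq0$.
So the coefficients of $\Pf(z)^2$ lie in the algebra generated by those of $\phi_2(z),\dots,\phi_{2k}(z)$.

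In type I, $\Pf(z)$ is a polynomial in $z^{-1}$ whose constant term is a non-zero scalar, since $\chi$
is invertible. Its coefficients are therefore polynomials in those of $\Pf(z)^2$.

In type II, a character of $\cG$ sends $\Pf(z)$ to a rational function, and the restriction of the
character to $\cG_0$ determines this function up to sign. The automorphism $\sigma$ fixes $\cG_0$
and changes the sign of $\Pf(z)$.
\endproof

\section{Identification of the labelling algebra with a Gaudin algebra}\label{sec:dual}

We now realize $U(\g)$ and $U(\g')$ in a single algebra and show that $\cA$ and $\cG_0$ match there.

\subsection{The oscillator algebra}

Let $\cC$ be generated by $E\otimes E'$, with the relations
\[
 ww'+\kappa\kappa'\,w'w=\langle w,w'\rangle,\qquad w,w'\in E\otimes E' .
\]
It is a Clifford algebra if $\kappa=\kappa'$, and a Weyl algebra otherwise. It is filtered by the
degree, and $\gr\cC$ is accordingly an exterior or a symmetric algebra. Antisymmetrization,
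respectively symmetrization, is a linear isomorphism $\omega:\gr\cC\to\cC$ that commutes with
$G(E)\times G(E')$.

The image under $\omega$ of the part of degree two is the Lie algebra of isometries of $E\otimes E'$.
Its $K'$-invariants form a copy of $\g$, and its $K$-invariants form a copy of $\g'$. This gives
homomorphisms
\[
 \rho:U(\g)\to\cC^{K'},\qquad\rho':U(\g')\to\cC^{K}.
\]
By the first fundamental theorem for $K'$, the induced map $S(\g)\to(\gr\cC)^{K'}$ is surjective
\cite{Howe}. It is $GL(E)$-equivariant.

Arrange the generators of $\gr\cC$ into a matrix $\Psi$ from $E$ to $E'$. Up to non-zero constants,
the symbols of the matrices of generators are
\begin{equation}\label{eq:symb}
\begin{aligned}
 &\text{type I:}& X^-&=\Psi^*\Psi,& X^+&=\Psi^*\chi\Psi,& F&=\Psi\Psi^*;\\
 &\text{type II:}& X&=\Psi^*\Psi,& F^{(1)}&=\Psi\pi_1\Psi^*,& F^{(2)}&=\Psi\pi_2\Psi^*.
\end{aligned}
\end{equation}
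For rectangular matrices $A,B$ with entries of degree one in $\gr\cC$, we have
$\tr(AB)^j=-\kappa\kappa'\tr(BA)^j$ for $j\geq1$. Therefore
\begin{equation}\label{eq:AB}
 \det(1-AB)^{-\kappa'}=\det(1-BA)^{\kappa}.
\end{equation}

\subsection{Thin elements}

On the side of $E'$ we use the opposite convention: a partition is thin if it has at most two rows
when $\kappa'=1$, and at most two columns when $\kappa'=-1$. The Cauchy formulas read
\[
 \gr\cC=\bigoplus_\lambda E_\lambda\otimes E'_{\lambda^t}\quad(\kappa=\kappa'),\qquad\quad
 \gr\cC=\bigoplus_\lambda E_\lambda\otimes E'_{\lambda}\quad(\kappa\neq\kappa').
\]
For all four choices of signs, they show that \emph{the thin part of $\gr\cC$ is the same for $GL(E)$
and for $GL(E')$}. Let $\cC^{\rm th}$ be its image under $\omega$.

\begin{lem}\label{lem:wick}
Let $T\in E^{\otimes n}$ and $T'\in E'^{\otimes n}$. If $T$ or $T'$ is thin, the multiplication map
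$(E\otimes E')^{\otimes n}\to\cC$ sends $T\otimes T'$ into $\cC^{\rm th}$.
\end{lem}
\proof
By Wick's theorem, the product is a linear combination of images under $\omega$ of tensors
$T_\pi\otimes T'_\pi$. Here $\pi$ is a partial pairing of $\{1,\dots,n\}$, and $T_\pi,T'_\pi$ are the
corresponding contractions with the two forms. If $T$ is thin, so is $T_\pi$ by (T1). The projection
to $\gr\cC$ is $GL(E)$-equivariant, so it sends $T_\pi\otimes T'_\pi$ into the thin part. The same
argument applies to $T'$.
\endproof

\begin{prop}\label{prop:dual}
The following assertions hold in $\cC$.
\begin{itemize}
\item[(a)] The map $\rho'$ sends the coefficients of $\phi_m(z)$ into $\rho(\cP_m)$. In particular
$\rho'(\cG_0)\subset\rho(\cA)$.
\item[(b)] If $\kappa'=1$ or $\dim E'\geq2r$, then $\rho(\cP_r)\subset\rho'(\cG_0)$.
\end{itemize}
\end{prop}
\proof
Let $\mathcal T_r$ be the space of $K\times K'$-invariants of degree at most $2r$ in $\cC^{\rm th}$.
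We claim that
\begin{equation}\label{eq:T}
 \mathcal T_r=\rho(\cP_r).
\end{equation}
Each $\rho(X_{ij})$ is a multiple of $\langle e_i,e_j\rangle$ plus a quadratic expression in which the
two $E$-indices are $i,j$ and the two $E'$-indices are contracted with a fixed tensor. Since $C_{ab}$
is given by a thin tensor, (T1) and Lemma \ref{lem:wick} show that $\rho(\cP_r)\subset\mathcal T_r$.

Conversely, the symbol of an element of $\mathcal T_r$ is thin and $K\times K'$-invariant. By the first
fundamental theorem and complete reducibility, it is the image of a thin $K$-invariant of $S(\g)$.
By Proposition \ref{prop:inv}, it is the image of a linear combination of the $c_{ab}$. Induction on
the degree gives \eqref{eq:T}.

(a) Each term of \eqref{eq:phi} is given by a tensor in $E'^{\otimes2\ell}$ which is symmetric
($\kappa'=1$) or antisymmetric ($\kappa'=-1$) within two groups of $\ell$ factors. This tensor is thin.
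The evaluation maps replace each $F[-r]$ by a linear combination of $F^{(1)},F^{(2)}$, or of $F,\chi$.
Inserting $\chi$ is a contraction and preserves thinness. So Lemma \ref{lem:wick} shows that $\rho'$
sends the coefficients of $\phi_m(z)$ into $\cC^{\rm th}$. Their images are invariant and have degree
at most $2m$. We conclude with \eqref{eq:T}.

(b) The hypothesis ensures that $\phi_m$ is defined for all even $m\leq2r$. We argue by induction on
$r$. It suffices to find, for each $(a,b)\in I$ with $a+b=r$, an element of
$\rho'(\cG_0)\cap\mathcal T_r$ whose symbol in degree $2r$ is the image $\bar c_{ab}$ of $c_{ab}$.
Indeed, it then differs from $\rho(C_{ab})$ by an element of $\mathcal T_{r-1}=\rho(\cP_{r-1})$. Note
that the leading term of $\phi_m$ has for symbol the coefficient of $t^m$ in $\det(1-tF[-1])^{-\kappa'}$.

In type II, $r$ is even. By \eqref{eq:symb} and \eqref{eq:AB},
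\[
 \det\Bigl(1-\frac{t\Psi\pi_1\Psi^*}{z-1}-\frac{t\Psi\pi_2\Psi^*}{z+1}\Bigr)^{-\kappa'}
 =\det\Bigl(1-t\Bigl(\frac{\pi_1}{z-1}+\frac{\pi_2}{z+1}\Bigr)\Psi^*\Psi\Bigr)^{\kappa}.
\]
Thus the symbol of $\rho'(\phi_r(z))$ is $\sum_{a+b=r}\nu_{ab}\,(z-1)^{-a}(z+1)^{-b}\,\bar c_{ab}$,
with non-zero constants $\nu_{ab}$. The functions of $z$ in this sum are linearly independent, which
gives the required elements.

In type I, let $\phi_{m,r}$ be the coefficient of $z^{-r}$ in $\phi_m(z)$. It has degree at most $r$
in $U(\h)$, and only the leading term of \eqref{eq:phi} contributes in degree $r$. Since $\chi^2=1$,
we have $(1-t\chi)^{-1}=(1+t\chi)/(1-t^2)$, and \eqref{eq:AB} gives
\[
 \det(1-t\chi-t\Psi\Psi^*)^{-\kappa'}
 =(1-t^2)^{-\kappa'k}\det\Bigl(1-\frac{t\,\Psi^*\Psi+t^2\,\Psi^*\chi\Psi}{1-t^2}\Bigr)^{\kappa}.
\]
So the symbol of $\rho'(\phi_{m,r})$ in degree $2r$ is the coefficient of $t^m$ in
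\[
 (1-t^2)^{-\kappa'k-r}\sum_{a+b=r}\nu_{ab}\,t^{\,r+b}\,\bar c_{ab},
\]
again with non-zero constants $\nu_{ab}$. For $(a,b)\in I$, the number $m=r+b=a+2b$ is even and at
most $2r$. The corresponding coefficient is $\nu_{ab}\bar c_{ab}$ plus a combination of the
$\bar c_{a'b'}$ with $b'<b$. This triangular system gives the required elements.
\endproof

\begin{rmk}
Take $\kappa=1$, let $E'$ be a symplectic plane, and split $E$ into $n$ blocks. The same construction
then gives the realization of the Racah algebra $Z_n(\sll_2)$ as a commutant in $U(\so_N)$ acting on
oscillators, as in \cite{GVVZ}. This only produces the quadratic labels. The others appear when the
dimension of $E'$ is allowed to grow.
\end{rmk}

\section{The solution of the missing label problem}\label{sec:main}

\subsection{Simplicity of the spectrum}

\begin{thm}\label{thm:main}
Let $(\g,\kk)$ be of type I or II, with $\kappa=\pm1$.
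\begin{itemize}
\item[(a)] The operators $C_{ab}$ commute with one another.
\item[(b)] They have simple joint spectrum on $\Hom_\kk(W,V)$, for every irreducible $\g$-module $V$
and every irreducible $\kk$-module $W$.
\item[(c)] The algebra $\cA$ is generated by the $C_{ab}$ with $a+b\leq N$, except for
$\spp_N\subset\gl_N$, where it is generated by those with $a+b\leq2N$.
\end{itemize}
Hence $\cA$ is a complete labelling.
\end{thm}

Spinor representations of $\so_N$ are included.

\proof
For (a) and (b) we take $\kappa'=\kappa$, so that $\cC$ is a Clifford algebra. Let $\mathbb S$ be an
irreducible $\cC$-module. We recall two standard facts.

First, consider $\mathbb S$ as a $\g$-module. For $\g=\so_N$, it is a multiple of the tensor product of
$\dim E'$ copies of the spinor module. For $\g=\spp_N$ or $\gl_N$, it is the tensor product of
$\frac12\dim E'$ copies of $\Lambda E$, twisted by a character for $\gl_N$. So a given irreducible $V$
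occurs in $\mathbb S$ for some arbitrarily large $E'$. For $\gl_N$ this holds after twisting $V$ by a
character, which is harmless because the spaces $\cP_r$ are stable under $X\mapsto X+c$.

Second, for any space $E_0$ with a form of sign $\kappa$, the irreducible Clifford module
$\mathbb S(E_0)$ attached to $E_0\otimes E'$ is multiplicity-free under $\g(E_0)\oplus\g(E')$. This is
skew Howe duality \cite{Has,Howe}. In type II, $\mathbb S$ restricts to
$\mathbb S(E_1)\otimes\mathbb S(E_2)$, unless $p$, $q$ and $\dim E'$ are all odd. In that case each of its
two half-spinor summands does, and we replace $\mathbb S$ by one that contains $V$. In all cases,
$\mathbb S$ is multiplicity-free under $\kk\oplus\g'$. In type II it is also multiplicity-free under
$\g\oplus\kk'$.

\smallskip
(a) Fix $r$ and $V$, and choose $E'$ with $\dim E'\geq2r$ such that $V$ occurs in $\mathbb S$. By
Proposition \ref{prop:dual}(b), $\rho(\cP_r)$ lies in the commutative algebra $\rho'(\cG_0)$. So the
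commutator of two elements of $\cP_r$ vanishes on $V$. An element of $U(\g)$ that vanishes on all
finite-dimensional irreducible modules is zero.

\smallskip
(b) Choose $E'$ and an irreducible $\kk'$-module $L$ such that $V\otimes L\subset\mathbb S$. Then
\[
 M=\Hom_\kk(W,V)\quad\text{is a subspace of}\quad
 \widetilde M=\Hom_{\kk\oplus\kk'}(W\otimes L,\mathbb S).
\]
The algebras $\cA$ and $\cG$ act on $\widetilde M$ by composition, through $\rho$ and $\rho'$. The first
one preserves $M$ and acts on it in the natural way.

The $\g'$-module $\Hom_\kk(W,\mathbb S)$ is a sum of pairwise non-isomorphic irreducible modules $L'$,
and $\widetilde M$ is the sum of the spaces $\Hom_{\kk'}(L,L')$. By Theorem \ref{thm:simple}, $\cG$ has
simple spectrum on each of these. It separates them because it contains the centre of $U(\g')$. So
$\cG$ has simple spectrum on $\widetilde M$.

By Proposition \ref{prop:dual}(a), $\cG_0$ acts through elements of $\cA$. In particular it preserves
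$M$. Since $\cA$ is commutative, it is enough to prove that $\cG_0$ has simple spectrum on $M$.
Outside the Pfaffian case, this follows from $\cG_0=\cG$.

In the Pfaffian case, suppose that $\cG_0$ has an eigenspace of dimension at least two in $M$. By
Lemma \ref{lem:Pf}, this eigenspace is spanned by two eigenvectors of $\cG$, whose characters $\gamma$
and $\gamma\circ\sigma$ are distinct. On the centre of the diagonal copy of $U(\h)$, both restrict to
the central character of $L$. Therefore $L$ is isomorphic to its twist by $\sigma$.

As $E\otimes E'$ has even dimension, $\cC=\End(\mathbb S)$. The automorphism of $\cC$ induced by the
reflection of $E'$ is thus conjugation by an invertible operator $s$. This operator commutes with
$\rho(\g)$ and induces $\sigma$ on $\g'$. Since $\mathbb S$ is multiplicity-free under $\g\oplus\kk'$,
$s$ preserves $V\otimes L$. It acts there as $1\otimes s_L$, where $s_L$ intertwines $L$ with its twist.
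The map
\[
 f\longmapsto s\circ f\circ(1\otimes s_L^{-1})
\]
is then an automorphism of $\widetilde M$ that is the identity on $M$. But it sends the eigenline of
$\gamma$, which lies in $M$, to the eigenline of $\gamma\circ\sigma$. This is a contradiction.

\smallskip
(c) For $\kappa=1$, all the $C_{ab}$ with $a+b>N$ vanish. For $\kappa=-1$, we use the Weyl algebra
instead, taking $\kappa'=1$, with $\dim E'=2N$ in type I and $\dim E'=N+1$ in type II. By
\eqref{eq:symb}, the map $S(\g)\to\gr\cC$ is the pullback by a surjective map to $\g$. Indeed, every
$N\times N$ matrix is a product of two such matrices, and every symmetric $N\times N$ matrix is the
Gram matrix of $N$ vectors of $E'$. So $\rho$ is injective.

Proposition \ref{prop:dual} gives $\rho(\cA)=\rho'(\cG_0)$. We are not in the Pfaffian case, since $N$
is even. By Lemma \ref{lem:Pf}, $\cG_0$ is generated by the coefficients of the $\phi_m(z)$ with
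$m\leq2N$ in type I, and with $m\leq N$ in type II. By Proposition \ref{prop:dual}(a), their images lie
in $\rho(\cP_{2N})$ and $\rho(\cP_N)$ respectively.
\endproof

\begin{rmk}
The $c_{ab}$ take real values on Hermitian matrices. So the $C_{ab}$ are self-adjoint in the unitary
representations of the compact form of $\g$, and the bases given by the theorem are orthogonal.
\end{rmk}

\subsection{The number of labels}

Let $\kappa=1$. The elements $\sum_{a+b=r}C_{ab}$ are central in $U(\g)$. The elements $C_{a0}$, and
in type II also the $C_{0b}$, are central in $U(\kk)$. All of them act as scalars on a multiplicity
space and may be discarded.

\begin{coro}
For the orthogonal pairs, the following operators already have simple joint spectrum on every
multiplicity space, and their number is exactly the number $\mathsf m$ of \eqref{eq:count}.
\begin{itemize}
\item For $\so_N\subset\gl_N$: the $\lfloor(N-1)^2/4\rfloor$ operators $C_{ab}$ with $a\geq2$ even,
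$b\geq1$ and $a+b\leq N$.
\item For $\so_p\oplus\so_q\subset\so_{p+q}$: the $\lceil pq/2\rceil-\lfloor(p+q)/2\rfloor$ operators
obtained from the $C_{ab}$ with $1\leq a\leq p$, $1\leq b\leq q$ and $a+b$ even, by omitting one for
each value of $a+b$.
\end{itemize}
\end{coro}

Wigner's pair occurs in both families, as $\so_4\subset\gl_4$ and as $\so_3\oplus\so_3\subset\so_6$.
In the second description, $c_{31}$ and $c_{13}$ are sums of squares of $4\times4$ Pfaffians. They are
proportional to $\sS_i\sS_j\sY_{i\alpha}\sY_{j\alpha}$ and $\sY_{i\alpha}\sY_{i\beta}\sT_\alpha\sT_\beta$,
which correspond to the pair found in \cite{Quesne}. Together with Proposition \ref{prop:MN}, this
gives the following.

\begin{coro}
In every irreducible representation of $\sll_4$, the states with given spin, isospin and projections
of these are separated by the eigenvalues of $(\Omega,\Phi)$. They are also separated by the
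eigenvalues of $(C_{31},C_{13})$.
\end{coro}

\subsection{Other subalgebras}

Complete labellings can be composed. Suppose that $\g\supset\g_1\supset\g_2$ and that both steps have
one. These two algebras and the centre of $U(\g_1)$ commute. The decomposition
\[
 \Hom_{\g_2}(W,V)=\bigoplus_{V_1}\Hom_{\g_1}(V_1,V)\otimes\Hom_{\g_2}(W,V_1)
\]
shows that together they generate a complete labelling for $\g_2\subset\g$.

\begin{coro}
Let $\g$ be $\sll(E)$, $\gl(E)$, $\so(E)$ or $\spp(E)$. The pair $\kk\subset\g$ has a complete
labelling in each of the following cases:
\begin{itemize}
\item[(a)] $\kk$ is the fixed subalgebra of an involution of $\g$ and the pair is one of the classical
symmetric pairs;
\item[(b)] $\kk$ is semisimple, and its image in $\gl(P)$ is $\sll(P)$, $\so(P)$ or $\spp(P)$ for every
non-trivial irreducible summand $P$ of $E$.
\end{itemize}
\end{coro}
\proof
The centre of $\gl(E)$ does not affect multiplicity spaces, and the pairs with $\dim E\leq2$ are
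multiplicity-free. A classical symmetric pair is of type I, of type II, or a Levi pair. So (a) follows
from Theorems \ref{thm:main} and \ref{thm:simple}(b).

For (b), let first $\g=\gl(E)$. We pass to the Levi subalgebra $\bigoplus\gl(P)$, and then, in each
summand, to the image of $\kk$. The latter step removes the centre or is of type I. If $\g=\g(E)$, we
write $E$ as an orthogonal sum of non-degenerate irreducible summands and of hyperbolic summands
$P\oplus P^*$. Steps of type II separate these summands. In a hyperbolic summand we pass to the Levi
subalgebra $\gl(P)$ and continue as before. In all cases we reach a direct sum of images of $\kk$.
Each simple ideal of $\kk$ embeds diagonally in a sum of simple ideals of this algebra, and Theorem
\ref{thm:simple}(a) handles this last step.
\endproof

\section{Conclusion}

The centralizer of a classical symmetric subalgebra contains a commutative algebra that does what the
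intermediate Casimir elements do in the Racah algebra: it labels all the states. For the pairs not
covered by earlier work, this algebra is generated by the coefficients of one symmetrized determinant
or permanent. Some questions remain.

Our method does not reach the ten exceptional symmetric pairs that are not Levi pairs, because it
uses dual partners of arbitrarily large rank. The cyclotomic Gaudin algebras of \cite{VY1} are natural
candidates for them. Subalgebras such as the principal $\sll_2$ in $\sll_N$, for large $N$, are also out of reach.

For the two symplectic families, the generating set in Theorem \ref{thm:main}(c) is finite but
redundant. We expect that $\mathsf m$ of the operators $C_{ab}$ generate $\cA$ over the Casimir
elements, as in the orthogonal case, but we have not proved it.

Finally, we have shown that the eigenvalues are distinct without computing them. Proposition
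\ref{prop:dual} turns their computation into the spectral problem of an ordinary Gaudin model. It
would be interesting to write the resulting Bethe equations for Wigner's pair, and to study the
overlaps between its two labellings as analogues of the Racah coefficients.

\end{document}
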